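\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Aut}{{\rm Aut}(X,\mu)}
\newcommand{\Erg}{{\rm EMPT}(X,\mu)}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Rig}{\mathcal{R}_{\mathbf{n}}}

\begin{document}

\title[Rigid functions and the unbalanced graph]{Rigid functions and the unbalanced graph of ergodic measure-preserving transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Peng's theorem that the conjugacy action of $\Aut$ is not unbalanced, either on the whole group or on the ergodic transformations. We show that, among $\alpha$-weak mixing transformations, having a non-constant rigid function along a given sequence is an invariant of the connected components of the unbalanced graph. This follows from one estimate on correlations. No joinings or disjointness theorems are used.
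\end{abstract}

\maketitle

\section{Introduction}

Let $\Aut$ be the group of invertible measure-preserving transformations of a standard atomless probability space, and let $\Erg$ be the set of its ergodic elements. Several theorems limit the ways in which $\Erg$ can be classified up to conjugacy. The conjugacy action is turbulent by work of Foreman and Weiss \cite{FW}, which rules out countable structures as complete invariants. Foreman, Rudolph and Weiss \cite{FRW} showed that its orbit equivalence relation is not a Borel set.

Allison and Panagiotopoulos \cite{AP} found an analogue of turbulence that rules out classification by actions of Polish groups with a compatible two-sided invariant metric. It is defined as follows.

\begin{definition}[\cite{AP}]\label{edge}
Let a Polish group $G$ act continuously on a Polish space $Y$. Two points satisfy $x\leftrightsquigarrow y$ if, whenever $V\subset G$ is an open neighborhood of the identity and $U\subset Y$ is an open set meeting $Gx\cup Gy$, there are $x'\in Gx\cap U$ and $y'\in Gy\cap U$ with
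$$
y'\in\overline{Vx'}\quad\mbox{and}\quad x'\in\overline{Vy'}.
$$
For an invariant set $C\subset Y$, the \textbf{unbalanced graph} on $C$ has the orbits in $C$ as vertices and $\leftrightsquigarrow$ as its edge relation. We identify a connected component with the union of its orbits.
\end{definition}

\begin{definition}[\cite{AP}]\label{unbalanced}
The action is (generically) \textbf{unbalanced} if its orbits are meager and every invariant comeager set $C\subset Y$ has a comeager subset lying in a single component of the unbalanced graph on $C$.
\end{definition}

The problem list \cite{Open} contains the following question.

\begin{ques}[Le Ma\^{i}tre]
Does $\Aut$ act in an unbalanced way by conjugation on $\Aut$, or on $\Erg$?
\end{ques}

Peng showed that both answers are negative.

\begin{theorem}[{Peng \cite[Theorem 1.8]{Peng}}]\label{main}
Neither the conjugacy action of $\Aut$ on $\Aut$ nor its conjugacy action on $\Erg$ is unbalanced.
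\end{theorem}

More precisely, he proved that for $0<\alpha<1$ the unbalanced graph on the comeager set of $\alpha$-weak mixing transformations has meager components \cite[Theorem 6.2 and its proof]{Peng}. His argument has three parts. A limit of graph measures shows that adjacent transformations are not disjoint. Next, an $\alpha$-weak mixing transformation is disjoint from at least one member of any disjoint ergodic pair. This is the longest part, and it uses Markov operators, disintegration and a relatively independent joining of three systems. Finally, del Junco's theorem \cite{dJ} says that the generic transformation is disjoint from a given ergodic one.

We give a simpler proof of Theorem \ref{main} and of this more precise form. Instead of disjointness, we follow one concrete property along a path. The terms are defined in Section \ref{pre}.

\begin{theorem}\label{transfer}
Let $0<\alpha<1$, let $T$ be $\alpha$-weak mixing, and let $T\leftrightsquigarrow S$. If $T$ has a non-constant rigid function along a sequence $\bn$, then so does $S$.
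\end{theorem}

The generic transformation is rigid along some sequence, but for each fixed sequence it has no non-constant rigid function. So Theorem \ref{transfer} forces the components to be meager. Its proof, in Section \ref{edges}, takes place in $L^2(X,\mu)$ and needs only the weak compactness of the unit ball. The category statements are derived in Section \ref{pre} from Halmos' conjugacy lemma.

Several ingredients come from earlier work. The choice of the $\alpha$-weak mixing transformations as the comeager set is Peng's, and so is the use of a neighborhood of the identity that almost fixes a set of measure $\frac12$. Our final contradiction compares $1-\alpha$ with $(1-\alpha)^2$. This comparison lies behind Friedman's observation that such transformations have no independent factors (see \cite{Friedman} and \cite[Section 5]{Peng}), and it is used in \cite[Proposition 6]{Kulaga} and \cite[Theorem 5.7]{Peng}. The algebra of rigid functions goes back to Walters \cite{Walters}, and Lemma \ref{weaknull} is a variant of the classical fact that rigid and mildly mixing systems are disjoint \cite{FuW}. What is new here is the invariant in Theorem \ref{transfer}, together with the estimate (\ref{key}) that derives it directly from Definition \ref{edge}.

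\section{Preliminaries}\label{pre}

\subsection{The weak topology}
All functions are real-valued, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2=L^2(X,\mu)$. We let $\Aut$ act on functions by $Tf=f\circ T^{-1}$. This action preserves products, integrals and $L^p$ norms. In the \textbf{weak topology}, $T_j\to T$ means that $\|T_jf-Tf\|_2\to0$ for all $f\in L^2$. It makes $\Aut$ a Polish group, so $T_j\to T$ implies $T_j^n\to T^n$ for each $n\in\mathbb Z$.

We quote two classical results of Halmos; see \cite[Section 2]{Kechris}. The set $\Erg$ is a dense $G_\delta$ in $\Aut$, and every aperiodic transformation has a dense conjugacy class (the \textbf{conjugacy lemma}).

\subsection{Weak limits of powers and rigid functions}
Sequences of times, such as $\bn=(n_k)$, are strictly increasing sequences of positive integers.

\begin{definition}
Let $\alpha\in[0,1]$. A transformation $T$ is \textbf{$\alpha$-weak mixing along} $(m_k)$ if
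\begin{equation}\label{wm}
\lim_k\,\langle T^{m_k}f,g\rangle=(1-\alpha)\langle f,g\rangle+\alpha\int f\,d\mu\int g\,d\mu\qquad\mbox{for all } f,g\in L^2.
\end{equation}
Let $W_\alpha$ be the set of transformations that are $\alpha$-weak mixing along some sequence.
\end{definition}

Each $W_\alpha$ is invariant under conjugacy. If $\alpha>0$, then $W_\alpha\subset\Erg$, because for a $T$-invariant $f=g$ of mean zero, (\ref{wm}) reads $\|f\|_2^2=(1-\alpha)\|f\|_2^2$. If $\alpha=0$, then (\ref{wm}) gives $\|T^{m_k}f-f\|_2\to0$ for all $f$, and $T$ is called \textbf{rigid} along $(m_k)$.

\begin{definition}
The \textbf{rigid functions} of $T$ along $\bn$ are the elements of
$$
\Rig(T)=\{f\in L^\infty(X,\mu)\mid \|T^{n_k}f-f\|_2\to0\}.
$$
Let $Z_\bn$ be the set of all $T$ for which $\Rig(T)$ contains a non-constant function.
\end{definition}

The vector space $\Rig(T)$ contains the constants and is invariant under all powers of $T$. It is also closed under products, since
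$$
\|T^n(ff')-ff'\|_2\leq\|f'\|_\infty\|T^nf-f\|_2+\|f\|_\infty\|T^nf'-f'\|_2 .
$$
We have $\Rig(HTH^{-1})=H\Rig(T)$, so $Z_\bn$ is invariant under conjugacy.

\subsection{Generic transformations}
Part (1) of the next lemma is Stepin's theorem \cite[Theorem 2]{Stepin}, which is also used in \cite{Peng}, and part (2) is standard. One short argument gives both, and we include it for completeness.

\begin{lemma}\label{generic}
{\rm(1)} For every $\alpha\in[0,1]$, the set $W_\alpha$ is comeager.

{\rm(2)} For every sequence $\bn$, the set $Z_\bn$ is meager.
\end{lemma}

\begin{proof}
Suppose that either $n_k=2^k$ and $\alpha$ is arbitrary, or $\alpha=1$ and $\bn$ is arbitrary. We show that the generic $T$ is $\alpha$-weak mixing along a subsequence of $\bn$. The first case gives (1). The second gives (2): for such a $T$ and $f\in\Rig(T)$, the numbers $\langle T^{n_k}f,f\rangle$ tend to $\|f\|_2^2$, and along a subsequence to $(\int f\,d\mu)^2$, so $f$ is constant.

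Let $A_1,A_2,\dots$ be dense in the measure algebra. Let $O_r$ be the open set of all $T$ such that, for some $k\geq r$,
$$
\big|\mu(T^{n_k}A\cap B)-(1-\alpha)\mu(A\cap B)-\alpha\mu(A)\mu(B)\big|<\tfrac1r
\quad\mbox{for all } A,B\in\{A_1,\dots,A_r\}.
$$
The functions $1_{A_i}$ span a dense subspace of $L^2$, so every $T\in\bigcap_rO_r$ satisfies (\ref{wm}) along a subsequence of $\bn$. It remains to show that $O_r$ meets each basic open set
$$
N=\{T\mid \mu(TA\,\Delta\,RA)<\delta\ \mbox{ for all } A\in\mathcal P\},
$$
where $R\in\Aut$, $\delta>0$ and $\mathcal P$ is a finite partition. We may assume that $A_1,\dots,A_r$ are unions of atoms of $\mathcal P$.

Write $X=X_0\sqcup X_1$, where $X_1$ contains the proportion $\alpha$ of each atom of $\mathcal P\vee R\mathcal P$. Let $\mu_i$ be the normalized measure on $X_i$; a null piece is simply omitted. For $A\in\mathcal P$ we have $\mu_i(A)=\mu(A)=\mu_i(RA)$. So some automorphism $R_i$ of $(X_i,\mu_i)$ maps $A\cap X_i$ onto $RA\cap X_i$ for all $A\in\mathcal P$. By the conjugacy lemma, we can approximate $R_0$ by a copy of the dyadic odometer and $R_1$ by a copy of a Bernoulli shift, so closely that the union $T$ of the two copies lies in $N$. The odometer is rigid along $(2^k)$, and the shift is mixing. Hence, for $A,B\in\{A_1,\dots,A_r\}$,
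$$
\mu(T^{n_k}A\cap B)\to(1-\alpha)\mu_0(A\cap B)+\alpha\mu_1(A)\mu_1(B).
$$
Each $\mu_i$ agrees with $\mu$ on unions of atoms of $\mathcal P$, so $T\in O_r$.
\end{proof}

\section{Rigid functions pass along $\leftrightsquigarrow$}\label{edges}

In this section we fix a sequence $\bn$ and prove Theorem \ref{transfer}.

\begin{lemma}\label{weaknull}
Suppose that $T_j=H_jTH_j^{-1}$ converges to $S$ and that $S\notin Z_\bn$. If $u\in\Rig(T)$ has mean zero, then $H_ju\to0$ weakly in $L^2$.
\end{lemma}

\begin{proof}
By weak compactness, we may assume that $H_ju$ has a weak limit $w$, and we must show that $w=0$. Note that $\int w\,d\mu=0$ and $\|w\|_\infty\leq\|u\|_\infty$. For $n\in\mathbb Z$ and $h\in L^2$, we have $T_j^{-n}h\to S^{-n}h$ in norm, so
$$
\langle H_jT^nu,h\rangle=\langle H_ju,T_j^{-n}h\rangle\to\langle w,S^{-n}h\rangle=\langle S^nw,h\rangle .
$$
Thus $S^nw-w$ is the weak limit of $H_j(T^nu-u)$, and therefore
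$$
\|S^nw-w\|_2\leq\|T^nu-u\|_2 .
$$
Taking $n=n_k$ shows that $w\in\Rig(S)$. So $w$ is constant, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Suppose that $T\in Z_\bn$ but $S\notin Z_\bn$. Choose a non-zero $f\in\Rig(T)$ of mean zero with $|f|\leq1$, and any measurable $g:X\to\{-1,1\}$ of mean zero. Put
$$
\epsilon=\tfrac15\,\alpha(1-\alpha)\|f\|_2^2,\qquad V=\{H\in\Aut\mid\|H^{-1}g-g\|_1<\epsilon\}.
$$
Apply Definition \ref{edge} to $V$, with $U$ the whole space, and replace $T$ and $S$ by the conjugates that it provides. We move $f$ by the map that conjugates $T$, which does not change $\epsilon$, and we keep $g$ and $V$ as they are. Now there are $H_j\in V$ such that $T_j=H_jTH_j^{-1}$ converges to $S$.

We claim that
\begin{equation}\label{key}
\big|\langle T^m(fg),fg\rangle-\langle T^mf,f\rangle\langle T^mg,g\rangle\big|\leq4\epsilon\qquad\mbox{for every } m\in\mathbb Z.
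\end{equation}
Fix $m$, and let
$$
u=f\cdot T^mf-\langle T^mf,f\rangle,\qquad g_j=H_j^{-1}g .
$$
Then $u\in\Rig(T)$ has mean zero, $|u|\leq2$, and the left side of (\ref{key}) is $|\langle u,\,g\cdot T^mg\rangle|$. By Lemma \ref{weaknull}, $H_ju\to0$ weakly, while $g\cdot T_j^mg\to g\cdot S^mg$ in norm. Hence
$$
\langle u,\,g_j\cdot T^mg_j\rangle=\langle H_ju,\,g\cdot T_j^mg\rangle\to0\qquad\mbox{as } j\to\infty .
$$
Since $|g|=|g_j|=1$ and $H_j\in V$, we also have
$$
\|g_j\cdot T^mg_j-g\cdot T^mg\|_1\leq2\|g_j-g\|_1<2\epsilon .
$$
The last two displays and the bound $|u|\leq2$ give (\ref{key}).

Now let $m$ run through a sequence along which $T$ is $\alpha$-weak mixing. Recall that $f$ and $g$ have mean zero and that $g^2=1$. By (\ref{wm}), the expression inside the absolute value in (\ref{key}) tends to
$$
(1-\alpha)\|f\|_2^2+\alpha\langle f,g\rangle^2-(1-\alpha)^2\|f\|_2^2\;\geq\;\alpha(1-\alpha)\|f\|_2^2\;=\;5\epsilon .
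$$
As $\epsilon>0$, this contradicts (\ref{key}).
\end{proof}

\section{The conjugacy action is not unbalanced}\label{end}

\begin{theorem}\label{components}
For $0<\alpha<1$, every connected component of the unbalanced graph on $W_\alpha$ is meager.
\end{theorem}

\begin{proof}
Let $K$ be a component. If $K$ misses $W_0$, then it is meager by Lemma \ref{generic}(1). Otherwise some $T\in K$ is rigid along a sequence $\bn$, and in particular $T\in Z_\bn$. Every $S\in K$ is joined to $T$ by a finite path in $W_\alpha$. Applying Theorem \ref{transfer} to each edge in turn gives $S\in Z_\bn$. So $K\subset Z_\bn$, which is meager by Lemma \ref{generic}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set $C=W_{1/2}$ is invariant, comeager and contained in $\Erg$. By Theorem \ref{components} and the Baire category theorem, no comeager set lies in a single component of the unbalanced graph on $C$. So the action on $\Aut$ is not unbalanced.

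Since $\Erg$ is an invariant dense $G_\delta$, a subset of it is meager in $\Erg$ exactly when it is meager in $\Aut$. Open sets and closures in $\Erg$ are traces of those in $\Aut$, so Definition \ref{edge} gives the same graph on $C$ in both spaces. The same set $C$ therefore shows that the action on $\Erg$ is not unbalanced.
\end{proof}

\end{document}
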